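\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\HH}{\mathbb H}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[The fractional Nirenberg problem]{A short proof of the existence results for the fractional Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Euler--Hopf type existence theorem of Chen, Liu and Zheng for the fractional Nirenberg problem, including the bound on the Morse index. The critical points at infinity are found by a Lagrange multiplier computation, which also yields an explicit pseudogradient. No finite dimensional reduction and no Morse lemma at infinity are needed.
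\end{abstract}
\maketitle

\section{Introduction}

The Nirenberg problem asks which functions $K$ on the round sphere $(\Sn,g_0)$ occur as the scalar curvature of a metric conformal to $g_0$. For $n\ge3$ it is an equation with critical exponent for the conformal Laplacian. This operator is the member $\gamma=1$ of a family $P_\gamma$ of conformally covariant operators of order $2\gamma$, see \cite{GZ}. On the sphere, $P_\gamma$ multiplies the spherical harmonics of degree $j$ by
\[
\mu_j=\Gamma(j+\tfrac n2+\gamma)/\Gamma(j+\tfrac n2-\gamma),
\]
and prescribing the associated curvature means solving
\begin{equation}\label{main}
P_\gamma u=Ku^{\frac{n+2\gamma}{n-2\gamma}},\qquad u>0\quad\text{on }\Sn.
\end{equation}

Equation \eqref{main} was studied by blow-up analysis in \cite{JLX}, and by the theory of critical points at infinity \cite{B89,B96,BC} in \cite{AC}. For $n\geq4$ and $0<\gamma<1$, Chen, Liu and Zheng \cite{CLZ} proved an existence theorem with a bound on the Morse index, modelled on a result of Yacoub \cite{Y} for CR manifolds. Their proof has four main steps: a finite dimensional reduction, a pseudogradient built region by region, a Morse lemma at infinity, and a retraction onto unstable manifolds. The later work \cite{TZ} takes the same route. For $\gamma=1$, see also the subcritical approach of Malchiodi and Mayer \cite{MM1,MM2} and the flow of Mayer \cite{M1}. Here we prove the results of \cite{CLZ} directly.

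Throughout, $0<\gamma<1$ and $n>2+2\gamma$. This covers $n\ge4$, and also $n=3$ with $\gamma<\frac12$. Put
\[
d=\frac{n-2\gamma}2>1,\qquad q=\frac nd\in(2,4).
\]
Let $H=H^\gamma(\Sn)$, with scalar product $\langle u,v\rangle=\int uP_\gamma v$, and let $\Sigma$ be its unit sphere. We consider
\[
J(u)=\frac{\|u\|^2}{(\int Ku_+^q)^{2/q}}\qquad\text{on}\quad M=\{u\in\Sigma:u_+\ne0\}.
\]
The open set $M$ contains $\Sigma^+=\{u\in\Sigma:u\geq0\}$. The index $\ind(w)$ of a solution $w\in H$ is the Morse index of $J$ at $w/\|w\|$. We assume:
\begin{center}
(\textbf{nd}) $K$ is a positive $C^2$ Morse function, and $\Delta K\neq0$ at its critical points.
\end{center}
Let $I^+$ be the set of critical points of $K$ with $\Delta K<0$. Let $F^+_\infty$ be the set of nonempty subsets $\phi=\{y_1,\dots,y_p\}$ of $I^+$. Each $\phi$ stands for a sum of infinitely concentrated bubbles at the points $y_i$, and we set
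\[
\ind(\phi)=p-1+\sum_{i=1}^p\bigl(n-\ind(K,y_i)\bigr).
\]
We call a pseudogradient of $J$ \emph{adapted} if its critical points at infinity are the $\phi\in F_\infty^+$, with stable manifolds $W_s(\phi)$ of codimension $\ind(\phi)$. The precise definitions are in Section~\ref{flows}.

\begin{lemma}\label{exist}
If $K$ satisfies {\rm(\textbf{nd})}, then $J$ has an adapted pseudogradient.
\end{lemma}

For a nonempty set $X\subset F_\infty^+$, let $X^\infty$ be the complex formed by the unstable manifolds $W_u(\phi)$, $\phi\in X$. A \emph{contraction} $\psi$ of $X^\infty$ is the image of a homotopy in $M$, for example in $\Sigma^+$, from $X^\infty$ to a point.

\begin{theorem}\label{t1}
Let $K$ satisfy {\rm(\textbf{nd})} and fix any adapted pseudogradient. Let $k\geq0$, let $X$ be a nonempty set of elements of $F^+_\infty$ of index at most $k$, and let $\psi$ be a contraction of $X^\infty$. Assume that
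\begin{enumerate}
\item[(H1)] $\sum_{\phi\in X}(-1)^{\ind(\phi)}\neq1$;
\item[(H2)] $\psi\cap W_s(\phi)=\emptyset$, in the stable sense of Definition \ref{stable}, for every $\phi\in F_\infty^+\setminus X$ with $\ind(\phi)\le k+1$.
\end{enumerate}
Then \eqref{main} has a solution $w$ with $\ind(w)\le k+1$.
\end{theorem}

The next result contains the perturbation theorem of \cite{CLZ}, in which $K=1+\varepsilon K_0$ with $|\varepsilon|$ small.

\begin{theorem}\label{t2}
Let $K$ satisfy {\rm(\textbf{nd})} and $\max K/\min K\le2^{\gamma/(n-2\gamma)}$. Let $k\geq 0$ be such that no $y\in I^+$ has $n-\ind(K,y)=k+1$, and
\[
\sum_{y\in I^+,\ n-\ind(K,y)\le k}(-1)^{n-\ind(K,y)}\neq1 .
\]
Then \eqref{main} has a solution $w$ with $\ind(w)\le k+1$.
\end{theorem}

\begin{remark}
Theorem \ref{t1} is the main theorem of \cite{CLZ}. The statement there leaves three points informal, and we fix them in the way its proof uses them.
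\begin{enumerate}
\item The ends of flow lines depend on the vector field, see \cite{M1,M2}. We allow every adapted field.
\item No flow line actually issues from infinity. We define $X^\infty$ by the cell structure used in \cite[Section 5]{CLZ}.
\item The proof in \cite{CLZ} moves $\psi$ by transversality and retains (H2). So (H2) has to survive small perturbations, and this is how we understand it.
\end{enumerate}
Any Morse theoretic argument needs a proviso like (3). On a surface, a path through a maximum can join two minima without meeting the stable manifold of any saddle. We make no claim about such nongeneric contractions. The statement of Theorem \ref{t2} involves none of these conventions.
\end{remark}

The idea is to measure concentration by the single function $\Phi=\sum\log\lambda_i$. The bisector of $-\nabla J$ and $-\nabla\Phi$ decreases both $J$ and $\Phi$, except where $\nabla J+\tau\nabla\Phi=0$ with $\tau\geq0$. A short computation confines these points to one small box for each $\phi$. In that box an explicit linear field decreases $J$, and its stable manifold can be read off. The Thom isomorphism then gives the Euler--Hopf formula.

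Several ingredients are borrowed. The coordinates near infinity and the weights $2^i$ are due to Bahri \cite{B89,B96}. Lemma \ref{lagrange} parallels the classification of subcritical blow-ups in \cite{MM1}, with the multiplier in place of the subcritical parameter. Deformations that respect a constraint appear in Schechter \cite{S}. The index bound uses a second order deformation in the spirit of Fang and Ghoussoub \cite{FG}. The pinching constant and the comparison of sublevel sets in Section \ref{s6} come from \cite{MM2,TZ}. The only substantial analytic results that we quote are the profile decomposition and the classification of bubbles, both stated in Section \ref{nbhd}.

Section 2 sets up the variational problem, and Section 3 states the expansions. Section 4 proves Lemma \ref{exist}. Sections 5 and 6 prove the two theorems. The expansions are verified in Appendix A.

\section{Variational structure}

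\subsection{The functional}
Put
\[
A(u)=\frac12\|u\|^2-\frac1q\int Ku_+^q,\qquad E(u)=\max_{s>0}A(su)=\frac\gamma nJ(u)^{n/2\gamma}.
\]
We work with $E$ instead of $J$. It is homogeneous of degree zero. Its sublevel sets in $M$ are complete, and near each of them $E''$ is bounded and uniformly continuous. Let $\hat u$ be the multiple of $u$ at which the maximum is attained. Then
\[
\|\hat u\|^2=\tfrac n\gamma E(u)\geq c>0,\qquad E'(\hat u)=A'(\hat u),
\]
and $E''(\hat u)=A''(\hat u)$ on the hyperplane where the differential of $u\mapsto A'(u)u$ vanishes.

Since $P_\gamma^{-1}$ has a positive kernel, the nonzero critical points of $A$ are the solutions of \eqref{main}. A \emph{Palais--Smale (PS) sequence} is a sequence $u_m\in M$ with $E(u_m)$ bounded and $\nabla E(u_m)\to0$. By its weak limits we mean those of $\hat u_m$. They are critical points of $A$.

\subsection{Bubbles}
We parametrize the bubbles by hyperbolic space $\HH=\HH^{n+1}$, with origin $o$ and metric $dr^2+\sinh^2r\,g_0$. For $z=(r,a)\in\HH$, put
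\[
\delta_z(x)=c_0(\cosh r-a\cdot x\,\sinh r)^{-d},\qquad c_0^{q-2}=\mu_0,\qquad t=\lambda^{-1}=e^{-r}.
\]
The conformal group acts isometrically on $H$ and on $L^q$, and it permutes the $\delta_z$ through the isometries of $\HH$. Hence $P_\gamma\delta_z=\delta_z^{q-1}$, and $S=\|\delta_z\|^2=\int\delta_z^q$ is constant. Computing at $z=o$ gives
\begin{equation}\label{der}
|\nabla_z\delta_z|+|\nabla^2_z\delta_z|\le C\delta_z .
\end{equation}
For points $z_1,\dots,z_p$, write $\delta_i=\delta_{z_i}$ and $\rho_{ij}=\operatorname{dist}(z_i,z_j)$. The interaction $\varepsilon_{ij}=\langle\delta_i,\delta_j\rangle$ is a function $G(\rho_{ij})$.

\begin{lemma}\label{inter}
We have $G(\rho)\asymp e^{-d\rho}$, and $G'/G\to-d$ as $\rho\to\infty$. For $1\le s<q/2$, we have $\int\delta_i^{q-s}\delta_j^s\le C\varepsilon_{ij}^s$.
\end{lemma}
\begin{proof}
Move $z_i$ to $o$. The integral becomes $c_0^q\int(\cosh\rho-x_1\sinh\rho)^{-ds}$, and $s=1$ gives $G$. The function $e^{-\rho}(\cosh\rho-x_1\sinh\rho)$ decreases to $(1-x_1)/2$, and $(1-x_1)^{-ds}$ is integrable because $2ds<n$. Also, $\partial_\rho\log(\cosh\rho-x_1\sinh\rho)$ is bounded and tends to $1$ almost everywhere. Apply dominated convergence.
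\end{proof}

The law of cosines reads
\begin{equation}\label{cos}
\cosh\rho_{ij}=\cosh(r_i-r_j)+\tfrac12\sinh r_i\sinh r_j\,|a_i-a_j|^2 .
\end{equation}
Differentiating gives $\sinh r_i\sinh\rho_{ij}\,\partial_{r_i}\rho_{ij}=\cosh r_i\cosh\rho_{ij}-\cosh r_j$. Hence
\begin{equation}\label{rad}
|\partial_{r_i}\rho_{ij}|\le1,\qquad\text{and}\qquad\partial_{r_i}\rho_{ij}\geq\tanh(\rho_{ij}/2)\quad\text{if }r_i\geq r_j .
\end{equation}

\subsection{Neighbourhoods of infinity}\label{nbhd}
We use two known results, carried to the sphere by stereographic projection.

\emph{Profile decomposition} \cite{G,PP}. Every bounded sequence in $H$ has a subsequence of the form $u_m=\sum_ig^i_mw^i+v_m$, with an at most countable sum and $v_m\to0$ in $L^q$. Here the $g_m^i$ are conformal transformations with $\operatorname{dist}(g^i_mo,g^j_mo)\to\infty$ for $i\ne j$. The profile $w^i\neq0$ is the weak limit of $(g_m^i)^{-1}u_m$, and $\sum\|w^i\|^2<\infty$.

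\emph{Classification} \cite{CLO,L}. The positive solutions in $H$ of $P_\gamma w=w^{q-1}$ are the $\delta_z$.

\begin{lemma}\label{PS}
A PS sequence with weak limit zero has a subsequence with
\[
\hat u_m=\sum_{i=1}^pK(a_i)^{-1/(q-2)}\delta_{z_i}+o(1)\quad\text{in }H,\qquad p\geq1,\quad\varepsilon_{ij}\to0,\quad t_i\to0 .
\]
If $K\equiv1$, this holds for every PS sequence, except that $t_i$ need not tend to $0$.
\end{lemma}
\begin{proof}
Decompose $\hat u_m$. If the weak limit is zero, we may assume that each $g^i_mo$ tends to a point $a^i\in\Sn$. In both cases the profiles solve $P_\gamma w=K(a^i)w_+^{q-1}$. So they are multiples of bubbles, with norms bounded below, and there are finitely many. Since $(g^i_m)^{-1}v_m\rightharpoonup0$,
\[
\|v_m\|^2=\langle\hat u_m,v_m\rangle+o(1)=\int K(\hat u_m)_+^{q-1}v_m+o(1)\to0.\qedhere
\]
\end{proof}

Let $\cT$ be the span of the $\delta_i$ and of their derivatives $\partial_e\delta_i$, where $e$ runs over the unit tangent vectors at $z_i$.

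\begin{lemma}\label{coord}
Fix $p$, and let the $\alpha_i$ range in a compact subset of $(0,\infty)$. If $u$ is close enough to a sum of $p$ terms $\alpha_i\delta_i$ with small enough interactions, then after a small change of parameters
\begin{equation}\label{rep}
u=\sum_{i=1}^p\alpha_i\delta_i+v,\qquad v\perp\cT .
\end{equation}
The representation with small $v$ and $\varepsilon_{ij}$ is unique up to permutation. Its parameters are smooth functions of $u$ with bounded first derivatives.
\end{lemma}
\begin{proof}
The map $(\alpha,z)\mapsto\sum\alpha_i\delta_i$ has bounded second derivatives. By \eqref{der}, its first derivatives are orthogonal up to $O(\varepsilon_{ij})$, and their lengths are bounded below. So the implicit function theorem applies on balls of a fixed radius.

For uniqueness, take two sequences of such sums whose interactions and whose difference tend to zero. Move $z_i$ to $o$ and take weak limits. Exactly one term of the second sum then has parameters approaching $(\alpha_i,z_i)$. By symmetry, the two sums have the same number of terms and nearby parameters.
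\end{proof}

We also note that if $z$ moves and $v$ is transported parallel in the bundle $\cT^\perp$, then
\begin{equation}\label{par}
\dot v\in\cT,\qquad\|\dot v\|\le C\|v\|\,|\dot z| .
\end{equation}
This follows by differentiating the orthogonality conditions.

For a function \eqref{rep}, put $b_i=1-K(a_i)\alpha_i^{q-2}$ and
\[
\sigma=\|v\|^2+\sum_i\bigl(b_i^2+t_i^2+t_i|\nabla K(a_i)|\bigr)+\sum_{i\neq j}\varepsilon_{ij}.
\]
Let $V(p,\epsilon)$ be the set of $u\in M$ for which $\hat u$ has the form \eqref{rep} with $\sigma<\epsilon$. On this set $\sigma$ is Lipschitz and $E\asymp p$. So each sublevel set meets only finitely many of these sets. By the last proof, we can choose numbers $\epsilon_p$ for which the sets $V(p,3\epsilon_p)$ are disjoint. We take them so small that the estimates of Section 4 hold there, and put $\cV=\bigcup_pV(p,\epsilon_p)$.

For $\phi=\{y_1,\dots,y_p\}\in F^+_\infty$, let $V(\phi,\epsilon)$ be the part of $V(p,\epsilon)$ where $|a_i-y_i|<\epsilon$ for all $i$, after relabelling. These are the neighbourhoods of $\phi$, and they define convergence to $\phi$. The level of $\phi$ is
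\[
E(\phi)=\frac{\gamma S}n\sum_i\bar\alpha_i^2,\qquad\bar\alpha_i=K(y_i)^{-1/(q-2)} .
\]

\subsection{Stable and unstable manifolds}\label{flows}

\begin{definition}
A $C^1$ vector field $Z$ on $M$ is an \emph{adapted pseudogradient} if the following hold.
\begin{enumerate}
\item[(Z1)] $E'Z\le0$. On each sublevel set, $Z$ is bounded, and $E'Z$ stays away from zero where $\nabla E$ does.
\item[(Z2)] A flow line that contains a PS sequence with weak limit zero converges to some $\phi\in F^+_\infty$.
\item[(Z3)] The set $W_s(\phi)$ of points whose flow lines converge to $\phi$ is a $C^1$ submanifold of codimension $\ind(\phi)$ with the homology of a point. The flow lines through nearby points off $W_s(\phi)$ fall below the level $E(\phi)$.
\end{enumerate}
\end{definition}

\begin{definition}
By $X^\infty$ we mean any finite CW complex, mapped continuously into $M$, with one cell $W_u(\phi)$ of dimension $\ind(\phi)$ for each $\phi\in X$, subject to the following conditions. The cell $W_u(\phi)$ is attached to cells of lower level. It crosses $W_s(\phi)$ transversally at one point, and the flow lines through its other points fall below $E(\phi)$.
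\end{definition}

Put $\cR_\epsilon=\{\|\nabla E\|<\epsilon\}\setminus\overline\cV$. By Lemma \ref{PS}, for small $\epsilon$ and bounded energy this set consists of functions weakly close to solutions. As usual in Morse theory, a flow line that reaches a solution may continue downwards from it. An \emph{$\epsilon$-broken flow line} is a finite concatenation of pieces of flow lines and of $C^1$ arcs in $\cR_\epsilon$ along which $E$ has negative derivative.

\begin{definition}\label{stable}
We say that $\psi\cap W_s(\phi)=\emptyset$ holds \emph{stably} if, for some $\epsilon>0$, no $\epsilon$-broken flow line that starts within distance $\epsilon$ of $\psi$, or in $V(\phi',\epsilon)$ with $\phi'\in X$, meets $W_s(\phi)$.
\end{definition}

The points $\phi'\in X$ appear because they are the ideal centres of the cells $W_u(\phi')\subset\psi$. The standing assumptions in the proof of \cite{CLZ} imply this form of (H2). There \eqref{main} has no solution, so no break occurs when $\epsilon$ is small. Moreover, after the transversality step, all flow lines issuing from $\psi$ end in $X$, including those issuing from (that is, from near) points of $X$. A line that starts close to $\psi$ passes close to a point of $X$, and so it ends in $X$ too.

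\section{Expansion of the functional and its gradient}

\subsection{One bubble}
Put $\bar K(z)=\int K\delta_z^q$ and
\[
A_1(\alpha,z)=A(\alpha\delta_z)=\tfrac S2\alpha^2-\tfrac1q\alpha^q\bar K(z).
\]
Let $\pi_a$ be the inverse stereographic projection with $\pi_a(0)=a$. Then
\[
\bar K=c_0^q\int_{\mathbb R^n}K(\pi_a(ty))\Bigl(\frac2{1+|y|^2}\Bigr)^ndy .
\]
The weight has a finite second moment, since $n>2$. So $\bar K$ is a $C^2$ function of $(a,t)\in\Sn\times\mathbb R$, even in $t$. With a constant $c_1>0$, Taylor's formula gives, uniformly in $a$,
\begin{equation}\label{Kbar}
\begin{gathered}
\bar K=SK(a)+\tfrac{c_1}2t^2\Delta K(a)+o(t^2),\\
\partial_r\bar K=-c_1t^2\Delta K(a)+o(t^2),\qquad\nabla_a\bar K=S\nabla K(a)+o(t).
\end{gathered}
\end{equation}
The first expansion, applied to $(K-K(a))^2$, gives
\begin{equation}\label{var}
\int(K-K(a))^2\delta_z^q=c_1t^2|\nabla K(a)|^2+o(t^2).
\end{equation}

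\subsection{Several bubbles}

\begin{lemma}\label{exp}
Let $u$ be as in \eqref{rep}, and let $e$ be a unit tangent vector at $z_i$. As $\sigma\to0$, we have $\|A'(u)\|=O(\sqrt\sigma)$ and
\begin{align}
A(u)&=\sum_iA_1(\alpha_i,z_i)+O\Bigl(\|v\|^2+\sum_{i\ne j}\varepsilon_{ij}\Bigr)+o(\sigma),\label{e0}\\
A'(u)\delta_i&=\partial_\alpha A_1(\alpha_i,z_i)+O(\sigma)=S\alpha_ib_i+O(\sigma),\label{e1}\\
\alpha_iA'(u)\partial_e\delta_i&=\partial_eA_1(\alpha_i,z_i)-\sum_{j\neq i}\alpha_i\alpha_j\partial_e\varepsilon_{ij}+O(\|v\|^2)+o(\sigma),\label{e2}\\
A'(u)v&\geq c\|v\|^2-o(\sigma).\label{e3}
\end{align}
\end{lemma}
The proof is in Appendix A.

\section{Pseudogradient at infinity}

On $V(p,3\epsilon_p)$, put $\Phi=\sum r_i$. This function is smooth and homogeneous of degree zero. It does not depend on $\alpha$ or $v$. With \eqref{par}, this gives
\begin{equation}\label{dPhi}
\Phi'\delta_i=\Phi'v=0,\qquad\Phi'(\alpha_i\partial_e\delta_i)=\partial_er_i+o(1).
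\end{equation}
In particular $\nabla\Phi\neq0$.

Near $\phi=\{y_1,\dots,y_p\}\in F^+_\infty$ we use rescaled coordinates. Put $\kappa_i=-\frac{c_1}q\bar\alpha_i^q\Delta K(y_i)>0$. Represent each point of $M$ near $\phi$ by its positive multiple \eqref{rep} with $\alpha-\bar\alpha\perp\bar\alpha$, and write
\[
\kappa_it_i^2=t^2e^{\theta_i},\quad\sum\theta_i=0,\qquad\alpha=\bar\alpha+t\beta,\qquad a_i=\exp_{y_i}(tx_i),\qquad v=t\tilde v .
\]
Then $\Phi=-p\log t+\text{const}$. Split $x_i=x_i^++x_i^-$ along the positive and negative eigenspaces of $\nabla^2K(y_i)$, and set
\[
\xi=(\beta,x^+)\in\mathbb R^{\ind(\phi)},\qquad\zeta=(x^-,\theta,\tilde v).
\]

\begin{lemma}\label{lagrange}
Consider a sequence with $p$ fixed, $\sigma\to0$, and
\[
\nabla E+\tau\nabla\Phi=o(\sigma)
\]
for some numbers $\tau\geq0$. Along a subsequence, it converges to some $\phi\in F^+_\infty$, with $(\xi,\zeta)\to0$ and $\tau>0$.
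\end{lemma}

\begin{proof}
At $\hat u$ the hypothesis reads $A'+\tau\Phi'=o(\sigma)$, after multiplying $\tau$ by nothing, since $E$ and $\Phi$ have the same homogeneity. Testing with $\delta_i$ and $v$ gives $b_i=O(\sigma)$ and $\|v\|^2=o(\sigma)$. Now test with $\alpha_i\partial_e\delta_i$, first for radial and then for tangential $e$. By \eqref{e2}, \eqref{Kbar}, \eqref{dPhi} and Lemma \ref{inter},
\begin{gather}
\tau+d\sum_{j\neq i}\alpha_i\alpha_j\varepsilon_{ij}\,\partial_{r_i}\rho_{ij}=-\frac{c_1}q\alpha_i^qt_i^2\Delta K(a_i)+o(\sigma+\tau),\label{L1}\\
t_i|\nabla K(a_i)|\le C\sum_{j\neq i}\varepsilon_{ij}+o(\sigma+\tau).\label{L2}
\end{gather}
Order the bubbles so that $t_1\geq\dots\geq t_p$. Multiply \eqref{L1} by $2^i$ and sum over $i\geq l$. By \eqref{rad}, a pair $j<i$ with $i\geq l$ receives a weight of at least $2^i(1-o(1))-2^j\geq1$. Hence
\begin{equation}\label{L3}
\tau+\sum_{i\geq l}\sum_{j\neq i}\varepsilon_{ij}\le Ct_l^2+o(\sigma),\qquad1\le l\le p .
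\end{equation}
The case $l=1$, together with \eqref{L2}, gives $\sigma+\tau=O(t_1^2)$.

Pass to a subsequence on which $t_i\asymp t_1$ for $i<l$ and $t_i=o(t_1)$ for $i\geq l$, where $2\le l\le p+1$. For $i<l$, \eqref{L2} gives $|\nabla K(a_i)|=O(t_1)$. So we may assume that $a_i=y_i+O(t_1)$ for a fixed critical point $y_i$. These $y_i$ are distinct, since otherwise \eqref{cos} would keep $\rho_{ij}$ bounded. Therefore $\varepsilon_{ij}=O(t_1^{2d})=o(t_1^2)$ for $i,j<l$, because $d>1$. By \eqref{L3}, all the other $\varepsilon_{ij}$ are also $o(t_1^2)$.

Now \eqref{L1} with $i=1$ and (\textbf{nd}) give $\tau\asymp t_1^2$. If $l\le p$, this contradicts \eqref{L3}. So $l=p+1$. Then \eqref{L1} shows that every $y_i$ lies in $I^+$ and that $\kappa_it_i^2/\tau\to1$. Thus $\theta\to0$. Finally \eqref{L2} gives $x\to0$, and the first two tests give $\beta\to0$ and $\tilde v\to0$.
\end{proof}

Taking $\tau=0$ shows that, for small $\epsilon_p$,
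\begin{equation}\label{gap}
\|\nabla E\|\geq c_p\sigma\quad\text{on }V(p,3\epsilon_p).
\end{equation}

Near $\phi$ we define two vector fields by
\[
Y_0:\ \dot t=0,\ \dot\xi=\xi,\ \dot\zeta=-\zeta;\qquad\qquad Y_1:\ \dot t=-t,\ \dot\xi=0,\ \dot\zeta=0 .
\]
The derivative of $\tilde v$ is the covariant derivative in $\cT^\perp$.

\begin{lemma}\label{box}
There are $c>0$ and $0<\eta<1<R$ such that, for small $t$:
\begin{enumerate}
\item $E'Y_0\le-ct^2(|\xi|^2+|\zeta|^2)+o(t^2)$ if $|\xi|\le2R$ and $|\zeta|\le2\eta$;
\item $E'Y_1\le-t^2/2$ if $|\xi|\le\eta$ and $|\zeta|\le\eta$;
\item $E<E(\phi)$ if $|\xi|=R$ and $|\zeta|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\zeta|\le1$, let $\xi$ be bounded, and let $t\to0$. Then $\sigma\asymp t^2$ and $\varepsilon_{ij}=o(t^2)$. The constants $c$ and $C$ below do not depend on the bound for $\xi$.

By Lemma \ref{exp}, our representative $u$ satisfies
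\[
A'(u)u=-(q-2)St\,\bar\alpha\cdot\beta+O(t^2)=O(t^2).
\]
So $\hat u=(1+O(t^2))u$. Applying Lemma \ref{exp} at $\hat u$, we see that \eqref{e0}--\eqref{e3} hold at $u$ with $E$ in place of $A$.

The $C^2$ function $A_1(\alpha_i,a_i,t_i)$ has a critical point at $(\bar\alpha_i,y_i,0)$. Taylor's formula gives $\sum A_1=E(\phi)+t^2Q+o(t^2)$, where
\[
Q=\frac12\sum_i\Bigl(e^{\theta_i}-(q-2)S\beta_i^2-\frac Sq\bar\alpha_i^q\,\nabla^2K(y_i)[x_i,x_i]\Bigr).
\]
This expansion may be differentiated once along $Y_0$ or $Y_1$.

Under either field $Y$, we have $\dot\alpha=O(t)$, and $\dot v$ is $-v$ plus a term as in \eqref{par}. On $\cT$, the norm of $E'$ is at most $Ct|\beta|+O(t^2)$. Hence \eqref{e1}--\eqref{e3} give
\[
E'Y\le Y(t^2Q)-ct^2\|\tilde v\|^2+Ct^2\|\tilde v\|\bigl(\|\tilde v\|+|\beta|\bigr)|\dot z|+o(t^2).
\]

For $Y_0$ we have $|\dot z|\le C(|x|+|\theta|)$. Since $\sum\theta_ie^{\theta_i}=\sum\theta_i(e^{\theta_i}-1)\geq c|\theta|^2$, we also have $Y_0Q\le-c(|\beta|^2+|x|^2+|\theta|^2)$. The third term is absorbed when $\|\tilde v\|\le2\eta$ and $\eta$ is small. This proves (1), for any $R$.

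For $Y_1$ we have $|\dot z|\le C(1+|x|)$ and $Y_1(t^2Q)=-2t^2Q$, with $2Q=p$ at $(\xi,\zeta)=0$. This proves (2) for small $\eta$.

Finally, \eqref{e0} gives $E-E(\phi)\le t^2(C-c|\xi|^2)+o(t^2)$. This proves (3) for large $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
\emph{The field.} Let $N_\phi=\{|\xi|<R,\ |\zeta|<\eta\}$, and let $N_\phi'$ be the box of twice the size. Take a cutoff function $\chi$ of $|\xi|^2+|\zeta|^2$ that equals $1$ near $0$ and is supported below $\eta^2$. Put $Y=Y_0+\chi Y_1$. On $N'_\phi$, for small $t$, this field is bounded and satisfies $E'Y\le-ct^2$. Along $Y$, the function $\Phi$ is constant outside $N_\phi$.

Outside the boxes $N_\phi$ we use the bisector
\[
Z_0=-\nabla E-\tau\nabla\Phi,\qquad\tau=\|\nabla E\|/\|\nabla\Phi\| .
\]
By \eqref{gap} it is of class $C^1$. Its two summands have equal length, so
\[
E'Z_0=\tau\,\Phi'Z_0=-\tfrac12\|Z_0\|^2 .
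\]
By Lemma \ref{lagrange}, $\|Z_0\|\geq c\sigma$ outside the boxes $N_\phi$ when $\sigma$ is small.

Join $Y$ to $Z_0$ by a convex combination in $N'_\phi\setminus N_\phi$. Join the result to $-\nabla E$ in $V(p,2\epsilon_p)\setminus V(p,\epsilon_p)$. We obtain a $C^1$ field $Z$ on $M$ with these properties:
\begin{itemize}
\item $Z=-\nabla E$ outside the sets $V(p,2\epsilon_p)$;
\item on $V(p,2\epsilon_p)$, $Z$ is bounded and $E'Z\le-c_p\sigma^2$;
\item in $\cV$, $Z=Y$ on the boxes $N_\phi$, and $\Phi'Z\le0$ outside them.
\end{itemize}
Since $\|\nabla E\|=O(\sqrt\sigma)$, (Z1) holds.

\emph{The flow in a box.} Choose $t_0$ so small that $B_\phi=N_\phi\cap\{t<t_0\}$ lies in $\cV$. In $B_\phi$, the coordinate $t$ does not increase, $|\zeta|$ decays like $e^{-s}$, and $|\xi|$ grows like $e^s$. A line with $\xi=0$ stays in $B_\phi$ and converges to $\phi$. A line with $\xi\neq0$ reaches $|\xi|=R$, where $E<E(\phi)$.

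\emph{Proof of} (Z2). Take a flow line that contains a PS sequence with weak limit zero. By Lemma \ref{PS}, $\sigma\to0$ along a subsequence. Each passage from $\sigma=\epsilon/2$ to $\sigma=\epsilon$ costs a fixed amount of energy. So $\sigma\to0$ along the whole line, and $\Phi\to\infty$. Since $\Phi$ increases only in the boxes, the line visits some $B_\phi$ at arbitrarily late times. Thus $E$ decreases to $E(\phi)$ along it. This forces $\xi=0$, and the line converges to $\phi$.

\emph{Proof of} (Z3). By the last two steps, $W_s(\phi)$ consists of the points whose flow lines enter $B_\phi\cap\{\xi=0\}$, and this set equals $W_s(\phi)\cap B_\phi$. It has codimension $\ind(\phi)$. It is contractible, being a ball bundle over a contractible base. The flow consists of local diffeomorphisms, and it carries every compact subset of $W_s(\phi)$, with a neighbourhood, into $B_\phi$. This gives (Z3).
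\end{proof}

\section{Proof of Theorem \ref{t1}}

Fix an adapted pseudogradient. In this section we assume that \emph{\eqref{main} has no solution of index at most $k+1$}. Homology has coefficients in $\mathbb Z_2$.

Call an open set $\Omega\subset M$ \emph{trapping} if $E$ is bounded on it and, for some $\epsilon>0$, it contains every $\epsilon$-broken flow line that starts in it. Let $\Omega_c$ be the set of points of $\Omega$ whose flow lines fall below the level $c$, and put
\[
\Omega_c^+=\Omega_c\cup\bigcup_{E(\phi)=c}\bigl(W_s(\phi)\cap\Omega\bigr).
\]
The set $\Omega_c$ is open, and by (Z3) so is $\Omega_c^+$.

\begin{lemma}\label{deform}
Let $\Omega$ be trapping. If $c<c'$ and no $E(\phi)$ lies in $(c,c')$, then $H_j(\Omega_{c'},\Omega^+_c)=0$ for $j\le k+1$.
\end{lemma}

\begin{proof}
We work below a fixed level that exceeds $\sup_\Omega E$. By \eqref{gap}, we may decrease $\epsilon$ so that $\{\|\nabla E\|<\epsilon\}$ misses $\partial\cV$.

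\emph{Step 1. There are $\nu>0$ and $\epsilon'\le\epsilon/2$ such that, at each point of $\cR_{\epsilon'}$, we have $E''\le-3\nu$ on some subspace of $H$ of dimension $k+2$.}

Otherwise there is a PS sequence outside $\cV$ for which this fails with $\nu\to0$. By Lemma \ref{PS}, a subsequence converges weakly to a solution $w$. Since $\ind(w)\geq k+2$, the form $A''(w)$ is negative definite on a space of dimension $k+3$, the extra direction being $w$. On this space $A''(\hat u_m)\to A''(w)$. Since $E''(\hat u_m)=A''(\hat u_m)$ on a hyperplane, we have a contradiction.

Choose $s_0>0$ such that, for $u\in\cR_{\epsilon'}\cap\Omega$ and $\|h\|\le s_0$, we have $\|E''(u+h)-E''(u)\|\le\nu$ and the normalization of $u+h$ lies in $\cR_\epsilon$. By (Z1), we can choose $0<\vartheta\le\nu s_0^2/4$ such that a flow line loses energy at least $\vartheta$ in the unit of time before any moment at which $\|\nabla E\|\geq\epsilon'$. By the exact sequence of a triple, we may assume that $c'-c<\vartheta$.

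Let $f:(T,T_0)\to(\Omega_{c'},\Omega_c^+)$ be a map of a compact polyhedral pair with $\dim T\le k+1$. It suffices to deform $f$, as a map of pairs, into $\Omega_c^+$.

\emph{Step 2. Flowing.} Apply the flow until $E\circ f<c'$, and then for one more unit of time. From now on each flow line satisfies $\|\nabla E\|<\epsilon'$ as long as $E\geq c$. During that time it cannot cross $\partial\cV$. So $\{E\circ f\geq c\}$ splits into two compact sets: $T_1$, mapped into $\cV$, and $T_2$, mapped into $\cR_{\epsilon'}$.

A line from $f(T_1)$ that does not fall below $c$ contains a PS sequence in $\cV$. By \eqref{gap} and (Z2), it converges to some $\phi$, necessarily of level $c$. So $f(T_1)\subset\Omega_c^+$. A line from $f(T_2\cap T_0)$ cannot converge to a point of level $c$, so it falls below $c$. By flowing further, we arrange that $T_2\cap T_0=\emptyset$.

\emph{Step 3. Pushing along negative directions.} Let $O$ be a compact neighbourhood of $T_2$ that misses $T_0\cup T_1$ and is mapped into $\cR_{\epsilon'}$. For $x\in O$, let $\Pi(x)\geq0$ be the negative part of the self-adjoint operator $E''(f(x))+2\nu$. It is continuous in $x$, it has rank at least $k+2$, and $E''\le-2\nu$ on its range.

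The continuous maps $h:O\to H$ for which $\Pi h$ has no zero are dense. Indeed, cover $O$ by finitely many compact sets, on each of which the compression of $\Pi$ to a fixed $(k+2)$-dimensional subspace is invertible. On each such set the condition is open. It is also dense, because a map from a space of dimension at most $k+1$ to $\mathbb R^{k+2}$ can be approximated by maps without zeros.

Take such an $h$ within a small distance $\omega$ of $-\nabla E\circ f$, and put $e=\Pi h/\|\Pi h\|$. Since $\langle h,\Pi h\rangle\geq0$, we have $E'(f)e\le\omega$. Hence
\[
\frac{d}{ds}E(f+se)\le\omega-\nu s,\qquad0\le s\le s_0 .
\]
For small $\omega$, the normalized segment stays in $\Omega$. Its part $s\le2\omega/\nu$ does so by compactness, and the rest is a descending arc in $\cR_\epsilon$. Along the segment $E$ rises by at most $\omega s_0$, and at $s=s_0$ it has dropped by at least $\vartheta$.

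Now move $f$ along these segments up to $s=s_0\chi(x)$, where $\chi$ is a cutoff function supported in $O$ and equal to $1$ near $T_2$. Where $\chi=1$, we end below the level $c$. On the closure of $O\cap\{\chi<1\}$ we have $\max E\circ f<c$, so for small $\omega$ we stay below $c$ there. The homotopy remains below $c'$ on $O$, and it fixes $T_0\cup T_1$. The resulting map has its values in $\Omega_c^+$.
\end{proof}

Write $\chi_k(\Omega)=\sum_{j\le k}(-1)^j\dim H_j(\Omega)$.

\begin{lemma}\label{euler}
Let $\Omega$ be trapping, and let $X\subset F^+_\infty$ consist of points of index at most $k$. Suppose that every flow line converging to a point of $X$ enters $\Omega$, and that $\Omega$ misses $W_s(\phi)$ for all other $\phi$ of index at most $k+1$. Then
\[
\chi_k(\Omega)=\sum_{\phi\in X}(-1)^{\ind(\phi)} .
\]
If $X^\infty$ lies in $\Omega$, then $H_j(X^\infty)\to H_j(\Omega)$ is an isomorphism for $j\le k$.
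\end{lemma}

\begin{proof}
By (Z3), $\Omega_c^+\setminus\Omega_c$ is a disjoint union of closed submanifolds of $\Omega_c^+$. The Thom isomorphism gives
\[
H_j(\Omega_c^+,\Omega_c)=\bigoplus_{E(\phi)=c}H_{j-\ind(\phi)}\bigl(W_s(\phi)\cap\Omega\bigr).
\]
For $\phi\in X$, every compact subset of $W_s(\phi)$ flows into $\Omega$. So $W_s(\phi)\cap\Omega$ has the homology of a point. The other $\phi$ contribute nothing in degrees $j\le k+1$. In these degrees, therefore, $H_*(\Omega_c^+,\Omega_c)$ has one generator of degree $\ind(\phi)$ for each $\phi\in X$ of level $c$. In particular it vanishes in degree $k+1$.

Let $c_1<\dots<c_N$ be the levels $E(\phi)$, and consider the filtration
\[
\emptyset=\Omega_0^+\subset\Omega_{c_1}\subset\Omega_{c_1}^+\subset\dots\subset\Omega_{c_N}\subset\Omega_{c_N}^+\subset\Omega .
\]
By Lemma \ref{deform}, the remaining steps have no relative homology in degrees $j\le k+1$. At every step the relative $H_{k+1}$ is zero, so the long exact sequence shows that $\chi_k$ is additive. This proves the formula.

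The cell $W_u(\phi)$ crosses $W_s(\phi)$ transversally once, so it represents the generator belonging to $\phi$. Filter $X^\infty$ by the levels of its cells and apply the five lemma at each step. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that there is no solution of index at most $k+1$. Take a small $\epsilon$ as in Definition \ref{stable}. Let $\Omega$ be the union of all $\epsilon$-broken flow lines that start within distance $\epsilon$ of $\psi$ or in $\bigcup_{\phi\in X}V(\phi,\epsilon)$. This set is open, because the flow maps are open and a descending arc remains descending after a small translation. So $\Omega$ is trapping, and by (H2) Lemma \ref{euler} applies.

The map $X^\infty\to\Omega$ is an isomorphism on $H_j$ for $j\le k$. It is also null-homotopic, since $\psi\subset\Omega$. Hence
\[
1=\chi_k(\Omega)=\sum_{\phi\in X}(-1)^{\ind(\phi)},
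\]
contrary to (H1).
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

Let $E_0$ be the functional $E$ for $K\equiv1$, and put $E_*=\gamma S/n$. We first show that, for $E_*<c\le2E_*$, every compact subset of $\{E_0<c\}$ is contractible in $\{E_0<c\}$.

By Lemma \ref{PS}, the levels of PS sequences of $E_0$ are multiples of $E_*$. So the gradient flow takes $E_0$ down to its minimum $E_*$, uniformly on compact subsets of $\{E_0<c\}$. Points of nearly minimal energy have small gradient. By Lemmas \ref{PS} and \ref{coord}, they are multiples of $\alpha\delta_z+v$, with $v$ small and with parameters depending continuously on the point. Shrink $v$ to $0$, and then contract $z$ in $\HH$. This proves the claim.

Now normalize $\max K=1$, and put $\Lambda=(\min K)^{-d/\gamma}$. The hypothesis says that $1<\Lambda\le\sqrt2$. We have
\[
E_0\le E\le\Lambda E_0,\qquad E(\phi)=E_*\sum_iK(y_i)^{-d/\gamma}.
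\]
Let $c=\Lambda E_*$. No point of $I^+$ is a minimum of $K$, so the $\phi$ with $p=1$ have level less than $c$. The others have level at least $2E_*$.

Suppose that there is no solution of index at most $k+1$. Take the field of Lemma \ref{exist} and the trapping set $\Omega=\{E<2E_*\}$. By Lemma \ref{deform}, every homology class of $\Omega$ of degree at most $k$ comes from $\Omega_c$. After flowing, it is carried by
\[
\{E<c\}\subset\{E_0<c\}\subset\Omega .
\]
By the claim, $\chi_k(\Omega)=1$. On the other hand, Lemma \ref{euler} applies with $X$ the set of those $\{y\}$, $y\in I^+$, for which $n-\ind(K,y)\le k$. It shows that $\chi_k(\Omega)$ equals the sum in the theorem. This is a contradiction. \qed

\appendix
\section{Proof of Lemma \ref{exp}}

Put $U=\sum\alpha_i\delta_i$, $f(u)=u_+^{q-1}$, $\varepsilon=\sum_{i\neq j}\varepsilon_{ij}$ and $q'=q/(q-1)<2$. At each point, let $m_1\geq m_2$ be the two largest of the values $\delta_i$, with $m_2=0$ if $p=1$. Fix $s\in(1,q/2)$, so that $s<\min(2,q-1)$. By Lemma \ref{inter},
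\begin{equation}\label{A0}
\int m_1^{q-1}m_2\le\varepsilon,\qquad\int m_1^{q-s}m_2^s=O(\varepsilon^s)=o(\sigma).
\end{equation}
Put
\[
\mathcal E=m_1^{q-2}m_2+\sum_i|K-K(a_i)|\,\delta_i^{q-1}.
\]
We have $(m_1^{q-2}m_2)^{q'}\le m_1^{q-1}m_2$. So \eqref{A0}, H\"older's inequality and \eqref{var} give
\[
\|\mathcal E\|_{L^{q'}}^2\le C\varepsilon^{2/q'}+C\sum_it_i^2|\nabla K(a_i)|^2+o(\sigma)=o(\sigma).
\]

We use three pointwise inequalities:
\begin{gather}
\Bigl|Kf(U)-\sum_jK(a_j)f(\alpha_j\delta_j)\Bigr|+\delta_i\bigl|Kf'(U)-K(a_i)f'(\alpha_i\delta_i)\bigr|\le C\mathcal E,\label{A1}\\
\delta_i\Bigl|f(U)-\sum_jf(\alpha_j\delta_j)-f'(\alpha_i\delta_i)\sum_{j\neq i}\alpha_j\delta_j\Bigr|\le C(m_1^{q-2}m_2^2+m_1m_2^{q-1})\le Cm_1^{q-s}m_2^s,\label{A2}\\
U\,|f(U+v)-f(U)-f'(U)v|\le C(U^{q-2}v^2+|v|^q).\label{A3}
\end{gather}
For the first two, expand around the largest bubble and distinguish the cases $\delta_i=m_1$ and $\delta_i\le m_2$. For the third, distinguish $|v|\le U/2$ and $|v|>U/2$.

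\emph{The functional.} By \eqref{A1}, $A'(U)$ differs from $\sum\alpha_jb_j\langle\delta_j,\cdot\rangle$ by $o(\sqrt\sigma)$. Hence $\|A'(u)\|=O(\sqrt\sigma)$ and $A'(U)v=o(\sigma)$. Also $A(U)=\sum A_1(\alpha_i,z_i)+O(\varepsilon)$ by \eqref{A0}. This proves \eqref{e0}.

\emph{Tangential derivatives.} Let $h=\delta_i$ or $h=\partial_e\delta_i$. Then $|h|\le C\delta_i$, and $\int\delta_i^{q-2}hv=0$, since this integral is a multiple of $\langle h,v\rangle$. By \eqref{A1} and \eqref{A3},
\[
A'(u)h=A'(U)h+O(\|v\|^2)+o(\sigma).
\]
By \eqref{A2} and \eqref{A0},
\[
A'(U)h=A'(\alpha_i\delta_i)h+\sum_{j\neq i}\alpha_j\int\Bigl[\bigl(1-K\alpha_j^{q-2}\bigr)\delta_j^{q-1}-(q-1)K\alpha_i^{q-2}\delta_i^{q-2}\delta_j\Bigr]h+o(\sigma).
\]
H\"older's inequality, with $s'=s/(s-1)$, gives
\[
\int|K-K(a_i)|\,\delta_i^{q-1}\delta_j\le\Bigl(\int\delta_i^{q-s}\delta_j^s\Bigr)^{1/s}\Bigl(\int|K-K(a_i)|^{s'}\delta_i^q\Bigr)^{1/s'}=o(\varepsilon_{ij}),
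\]
and the same holds with $i$ and $j$ exchanged. Since $b_i,b_j\to0$, we may replace $K\alpha_j^{q-2}$ and $K\alpha_i^{q-2}$ by $1$, at a cost $o(\sigma)$. What remains of the sum is $-\sum_{j\ne i}\alpha_j(q-1)\int\delta_i^{q-2}h\,\delta_j$. For $h=\delta_i$ this is $O(\varepsilon)$. For $h=\partial_e\delta_i$ it is $-\sum_{j\ne i}\alpha_j\partial_e\varepsilon_{ij}$. This proves \eqref{e1} and \eqref{e2}.

\emph{The normal derivative.} We have $|f'(U)-\sum f'(\alpha_i\delta_i)|^{q/(q-2)}\le Cm_1^{q-1}m_2$. So $Kf'(U)-(q-1)\sum\delta_i^{q-2}$ tends to zero in $L^{q/(q-2)}$. As $A''$ is uniformly continuous on bounded sets,
\[
A'(u)v=\|v\|^2-(q-1)\sum_i\int\delta_i^{q-2}v^2+o(\sigma).
\]
By conformal invariance, the form $\int\delta_i^{q-2}v^2$ on $H$ has the eigenvalues $\mu_0/\mu_j$, which decrease to $0$. Its eigenfunctions are conformal images of spherical harmonics, and those of degree $0$ and $1$ lie in $\cT$. A normalized eigenfunction of degree at most $N$ is bounded by $C_N\delta_i$. So such eigenfunctions for different bubbles have scalar products $O(\varepsilon)$. Bessel's inequality gives, for fixed $N$ and $v\perp\cT$,
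\[
\sum_i\int\delta_i^{q-2}v^2\le\Bigl(\frac{\mu_0}{\mu_2}+p\,\frac{\mu_0}{\mu_N}+o(1)\Bigr)\|v\|^2 .
\]
Since $(q-1)\mu_0=\mu_1<\mu_2$, a large $N$ yields \eqref{e3}. \qed

\end{document}
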